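\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\ext}{\sqsubseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\ser}{\textup{\ss}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}

\begin{document}

\title{Sending many series to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

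\begin{abstract}
A set $A \sub \N$ \emph{sends a series to infinity} if the subseries indexed by $A$ sums to $\infty$ or to $-\infty$. Let $\ser(n)$ be the least $k$ such that, among any $k$ conditionally convergent series, some $n$ are sent to infinity by one set. Brian and Larson proved that $2n-5 \leq \ser(n) \leq n \ln n + O(n)$. We close this gap by showing that
$$\textstyle \ser(n) \,=\, \frac{1}{2} n \log_2 n + O(n).$$
The lower bound comes from series of very different magnitudes with randomly chosen sign patterns.

Series of the same kind have two applications to uncountable collections. First, it is independent of ZFC whether every uncountable collection of conditionally convergent series has uncountably many members sent to infinity by one set. Second, no ccc forcing over a model of Martin's Axiom can decrease the subseries number $\ser_i$ of Brendle, Brian, and Hamkins. Consequently $\ser_i$ can be arbitrarily large while $\cofN$, $\mathfrak a$, $\mathfrak u$, $\mathfrak i$, and all the rearrangement numbers are $\aleph_1$.
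\end{abstract}

\maketitle

\section{Introduction}

Let $\sum_{j \in \N} a_j$ be a conditionally convergent series of real numbers. Following Brian \cite{Brian}, we say that $A \sub \N$ \emph{sends the series to infinity} if the partial sums of $\sum_{j \in A}a_j$ tend to $\infty$ or tend to $-\infty$. Oscillation does not count. For one series such a set is easy to find, but an index that helps one series may hurt another. For $n \in \N$, let $\ser(n)$ be the least $k$ such that, among any $k$ conditionally convergent series, there are $n$ that are sent to infinity by the same set. The following is known about these numbers.
\begin{itemize}
\item[$\circ$] $\ser(3) = 3$. (Brian \cite{Brian})
\item[$\circ$] $\ser(4) > 4$. (Nazarov; see \cite[Section 3]{Brian})
\item[$\circ$] $\ser(n)$ exists for every $n$, and $2n-5 \leq \ser(n) \leq n \ln n + O(n)$. (Brian and Larson \cite[Section 5]{BL})
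\end{itemize}
These bounds leave open whether a fixed proportion of any finite collection of series can be sent to infinity together. We show that this is not so, and we determine $\ser(n)$ up to a linear error term.

\begin{maintheorem}
$\ser(n) = \frac{1}{2} n \log_2 n + O(n)$. In particular, among any $k$ conditionally convergent series, $(2+o(1))k/\log_2 k$ can be sent to infinity by a single set, and the constant $2$ cannot be improved.
\end{maintheorem}

Brian and Larson obtained their upper bound from the inequalities $\ser(n) \leq I(n) \leq H(n-1)+1$, where $I$ is an extremal function for pairs of incompatible ideals and $H$ is an extremal function for hypergraphs. They showed that $I$ and $H$ have order $n \log n$, and conjectured that $H(n) \sim n \ln n$. That conjecture has since been proved, by a construction that Barreto and Price obtained from GPT-5.4 Pro \cite{Epoch,Lean}. Lower bounds for $I$ and $H$ do not transfer to $\ser$, however. A subseries can go to infinity even though its positive and negative parts both diverge, and the ideals do not detect this. Indeed, $\ser(3) < I(3)$.

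Our proof has two parts. In Section~\ref{sec:reduction} we place the problem between two finite problems about vectors with entries in $\{-1,0,1\}$. The reduction for the lower bound builds on Nazarov's idea of using blocks of rapidly growing length, on which one series is much larger than another. We give every series its own order of magnitude. Then a set that sends many of the series to infinity produces an increasing \emph{chain} of sign vectors, and we use no other information about the set. The two finite problems are analyzed in Sections~\ref{sec:upper} and \ref{sec:lower}. The upper bound is an averaging argument. The lower bound, which is the main step, is a random construction in which chains do essentially no better than single vectors.

Brian and Larson also proved that every infinite collection of conditionally convergent series has infinitely many members sent to infinity by one set \cite[Section 6]{BL}. In Section~\ref{sec:uncountable} we settle the next case.

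\begin{theorem*}
The following statement is independent of $\mathsf{ZFC}$: every uncountable collection of conditionally convergent series has uncountably many members that are sent to infinity by a single set. It follows from $\mathsf{MA}_{\aleph_1}$, and it fails if there is a Suslin tree.
\end{theorem*}

These questions originate with the cardinal $\ser_i$ of Brendle, Brian, and Hamkins \cite{BBH}. This is the least size of a family $\mathcal A \sub \mathcal P(\N)$ such that each conditionally convergent series is sent to infinity by a member of $\mathcal A$. It is modeled on the rearrangement numbers $\rr$, $\rr_i$, and $\rr_f$ of \cite{BBBHHL}, which count the permutations needed so that every conditionally convergent series can be made, respectively, to lose its sum, to sum to $\pm\infty$, or to converge to a different sum. Rodrigues \cite{Rodrigues} recently proved that $\rr = \mathrm{non}(\mathcal M)$. The other two subseries numbers of \cite{BBH} are at most $\mathrm{non}(\mathcal M)$, and $\rr_i$ and $\rr_f$ can be made smaller than $\continuum$ by ccc forcing \cite{BBBHHL}. For $\ser_i$, the only upper bound in \cite{BBH} is $\continuum$. Section~\ref{sec:cardinal} shows that none of the usual cardinal characteristics could have served.

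\begin{theorem*}
If $\mathsf{MA}$ holds and $\continuum = \kappa$, then $\ser_i \geq \kappa$ in every ccc forcing extension. It is consistent, with $\continuum$ arbitrarily large, that
$$\cofN = \mathfrak a = \mathfrak u = \mathfrak i = \rr_i = \rr_f = \aleph_1 \qquad \text{and} \qquad \ser_i = \continuum.$$
\end{theorem*}

In particular the inequality $\rr_i \leq \max\{\mathfrak d,\ser_i\}$ can be strict, which was left open in \cite[Section 2]{BBH}.

\section{The reductions}\label{sec:reduction}

Throughout, $\N = \{1,2,3,\dots\}$. We write $\bar a$ for the series with terms $a_j$, and $\sum(\bar a,A)$ for $\sum_{j \in A}a_j$. ``Almost all'' means all but finitely many.

\begin{definition}
A \emph{sign vector} of length $N$ is an element of $\{-1,0,1\}^N$. The \emph{size} $|g|$ of a sign vector $g$ is the number of its nonzero coordinates. We write $g \ext g'$ if $g'(x) = g(x)$ whenever $g(x) \neq 0$. Given sign vectors $v$ and $g$ of length $N$, consider the products $v(x)g(x)$ for $x \leq N$. We say that
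\begin{itemize}
\item[$\circ$] $v$ \emph{misses} $g$ if all these products are $0$,
\item[$\circ$] $v$ \emph{matches} $g$ if exactly one of the values $1$ and $-1$ occurs among them,
\item[$\circ$] $v$ \emph{clashes with} $g$ if both $1$ and $-1$ occur.
\end{itemize}
\end{definition}

The first reduction passes from series to vectors. As in \cite{Brian}, we partition $\N$ according to the signs of the terms. The additional point is that each piece can be subtracted as well as added. For this we use the Dvoretzky--Hanani theorem \cite[Section 2.2]{KK}: if $z_j \to 0$ in $\R^k$, then $\sum_j \e_j z_j$ converges for some choice of signs $\e_j \in \{-1,1\}$.

\begin{lemma}\label{lem:tovectors}
Let $\bar a^1,\dots,\bar a^k$ be conditionally convergent series. There are nonzero sign vectors $v_1,\dots,v_k$, of a common length $N$, with the following property. For every sign vector $g$ of length $N$, some $A \sub \N$ sends to infinity all the series $\bar a^i$ for which $v_i$ matches $g$.
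\end{lemma}
\begin{proof}
Partition $\N$ into sets $C_1,\dots,C_N$ on each of which every $\bar a^i$ has constant sign. Put $v_i(x) = \pm 1$ if $\sum(\bar a^i,C_x) = \pm\infty$, and $v_i(x) = 0$ if this subseries converges. Since $\bar a^i$ is not absolutely convergent, $v_i \neq 0$.

Given $g$, let $Z$ be the union of the sets $C_x$ with $g(x) = 0$. Choose signs $\e_j$, for $j \in Z$, so that $\sum_{j \in Z}\e_j a^i_j$ converges for every $i \leq k$. If $j \in C_x$ and $g(x) \neq 0$, put $\e_j = g(x)$. Let $A = \set{j}{\e_j = 1}$. For every $J$,
$$2\sum_{j \in A,\, j \leq J} a^i_j \,=\, \sum_{j \leq J} a^i_j \,+ \sum_{j \in Z,\, j \leq J} \e_j a^i_j \,+\, \sum_{x=1}^N g(x) \sum_{j \in C_x,\, j \leq J} a^i_j.$$
As $J \to \infty$, the first two terms on the right converge. If $v_i$ matches $g$, then the third tends to $\infty$ or to $-\infty$.
\end{proof}

For the opposite direction we fix a supply of series, which will be used again in Sections~\ref{sec:uncountable} and \ref{sec:cardinal}. Partition $\N$ into consecutive intervals $I_1,I_2,\dots$ by the recursion
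$$R_m = m^2\big(1+|I_1|+\dots+|I_{m-1}|\big), \qquad |I_m| = 2mR_m^{\,m}.$$

\begin{definition}
A \emph{profile} is a pair $(\s,h)$ of functions on $\N$ such that $\s(m) \in \{-1,0,1\}$ and $h(m) \in \{0,1,\dots,m\}$ for all $m$, and $\s(m) \neq 0$ for infinitely many $m$. It determines the series $\bar a(\s,h)$ with terms
$$a_j \,=\, (-1)^j\,\s(m)\,\frac{R_m^{\,h(m)}}{|I_m|} \qquad \text{for } j \in I_m.$$
A profile $(\s',h')$ is \emph{heavier} than $(\s,h)$ if $h'(m) > h(m)$ for almost all $m$.
\end{definition}

The terms of $\bar a(\s,h)$ on $I_m$ cancel in consecutive pairs and have absolute value at most $\frac{1}{2m}$. When $\s(m) \neq 0$, their absolute values add up to at least $1$. So $\bar a(\s,h)$ converges conditionally.

The next lemma says that a set cannot make progress on a light series in blocks where this works against a heavier one.

\begin{lemma}\label{lem:heavy}
Let $(\s,h)$ be a profile, and suppose $\sum(\bar a(\s,h),A) = \tau\infty$, where $\tau \in \{-1,1\}$. There is an infinite $M \sub \set{m}{\s(m) \neq 0}$ with the following property. If $(\s',h')$ is heavier than $(\s,h)$ and $\sum(\bar a(\s',h'),A) = \tau'\infty$, where $\tau' \in \{-1,1\}$, then
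$$\tau'\s'(m) \in \{0,\tau\s(m)\} \qquad \text{for almost all } m \in M.$$
\end{lemma}
\begin{proof}
Let $d_m = \frac{1}{|I_m|}\sum_{j \in A \cap I_m}(-1)^j$. The sum of $\bar a(\s,h)$ over $A \cap I_m$ is $\s(m)R_m^{\,h(m)}d_m$, and likewise for every other profile. Because $\sum m^{-2}$ converges, the set
$$M = \set{m \in \N}{\tau\s(m)R_m^{\,h(m)}d_m > m^{-2}}$$
is infinite. Suppose that $m \in M$, that $h'(m) > h(m)$, and that $\tau'\s'(m) = -\tau\s(m)$. Then
$$\tau'\s'(m)R_m^{\,h'(m)}d_m \,<\, -\frac{R_m}{m^2} \,=\, -\big(1+|I_1|+\dots+|I_{m-1}|\big).$$
All terms of $\bar a(\s',h')$ have absolute value at most $1$. Hence the sum of $\tau'\bar a(\s',h')$ over $A \cap (I_1 \cup \dots \cup I_m)$ is negative. This can happen for only finitely many $m$.
\end{proof}

\begin{definition}
A sequence $v_1,\dots,v_k$ of sign vectors of length $N$ is \emph{$n$-bounding} if, for every chain $g_1 \ext g_2 \ext \dots \ext g_k$ of sign vectors of length $N$, there are fewer than $n$ indices $i$ such that $v_i$ matches $g_i$.
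\end{definition}

A chain may repeat its terms, so every subsequence of an $n$-bounding sequence is $n$-bounding.

\begin{theorem}\label{thm:toseries}
If there is an $n$-bounding sequence of $k$ nonzero sign vectors, then $\ser(n) > k$.
\end{theorem}
\begin{proof}
Let $v_1,\dots,v_k$ be such a sequence, with vectors of length $N$. Define profiles by
$$\s_i(m) = v_i(x) \ \text{ when } m \equiv x \!\!\pmod N, \qquad h_i(m) = \min\{i,m\}.$$
Thus $(\s_\ell,h_\ell)$ is heavier than $(\s_i,h_i)$ whenever $\ell > i$. Given $A \sub \N$, let $S$ be the set of all $i$ such that $A$ sends $\bar a(\s_i,h_i)$ to infinity. For $i \in S$, let $\tau_i\infty$ be the sum of the subseries. We must show that $|S| < n$.

Fix $i \in S$, apply Lemma~\ref{lem:heavy} to $(\s_i,h_i)$, and reduce a sufficiently large member of $M$ modulo $N$. This gives a coordinate $x_i$ such that $\e_i = \tau_iv_i(x_i)$ is nonzero and
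\begin{equation}\label{eq:agree}
\tau_\ell v_\ell(x_i) \in \{0,\e_i\} \qquad \text{for all } \ell \in S \text{ with } \ell \geq i.
\end{equation}
If $i < \ell$ are in $S$ and $x_i = x_\ell$, then \eqref{eq:agree} gives $\e_\ell = \e_i$. So for each $\ell \leq k$ we may define a sign vector $g_\ell$ by putting $g_\ell(x_i) = \e_i$ for all $i \in S$ with $i \leq \ell$, and letting its other coordinates be $0$. Clearly $g_1 \ext \dots \ext g_k$.

If $\ell \in S$, then by \eqref{eq:agree} every product $v_\ell(x)g_\ell(x)$ is $0$ or $\tau_\ell$, and the product at $x_\ell$ is $\tau_\ell$. Thus $v_\ell$ matches $g_\ell$ for every $\ell \in S$, and therefore $|S| < n$.
\end{proof}

\section{Averaging over densities: an upper bound for $\ser(n)$}\label{sec:upper}

The argument in this section is a signed and continuous form of the one used to bound $H(n)$ in \cite[Section 3]{BL}. The signs save a factor of $\ln 4$.

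\begin{theorem}\label{thm:upper}
For every $n \in \N$,
$$\ser(n+1) \,\leq\, 1 + \frac n2 + \frac{n}{\ln 4}\sum_{j=1}^n \frac 1j.$$
Hence $\ser(n) \leq \frac12 n\log_2 n + O(n)$.
\end{theorem}
\begin{proof}
Suppose we have $k$ conditionally convergent series, and no set sends more than $n$ of them to infinity. By Lemma~\ref{lem:tovectors}, there are nonzero sign vectors $v_1,\dots,v_k$ such that no sign vector is matched by more than $n$ of them. This property survives the deletion of a coordinate. Delete coordinates for as long as this is possible without making any $v_i$ zero, and let $N$ be the number that remain. Each remaining coordinate is the only nonzero coordinate of some $v_i$. These $N$ vectors all match $(1,\dots,1)$, so $N \leq n$.

For $0 < p \leq 1$, let $g$ be a random sign vector whose coordinates are independent and take each of the values $1$ and $-1$ with probability $p/2$. Let $P_i(p)$ be the probability that $v_i$ matches $g$. Nothing matches the zero vector, so
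\begin{equation}\label{eq:average}
\sum_{i=1}^k P_i(p) \,\leq\, n\big(1-(1-p)^n\big).
\end{equation}
Fix $i$, and put $s = |v_i|$ and $\phi(p) = 1-(1-p)^s$. Then
$$P_i(p) \,=\, 2\big((1-p/2)^s-(1-p)^s\big) \,=\, 2\big(\phi(p)-\phi(p/2)\big),$$
and therefore
$$\int_0^1 P_i(p)\,\frac{dp}{p} \,=\, 2\int_{1/2}^1\phi(p)\,\frac{dp}{p} \,\geq\, (1-2^{-s})\ln 4 \,=\, \ln 4 - P_i(1)\ln 2.$$
Summing over $i$ and using \eqref{eq:average},
$$k\ln 4 \,\leq\, n\ln 2 + n\int_0^1\frac{1-(1-p)^n}{p}\,dp \,=\, n \ln 2 + n\sum_{j=1}^n\frac1j.$$
The theorem follows on dividing by $\ln 4$.
\end{proof}

\section{Random sign vectors: a lower bound for $\ser(n)$}\label{sec:lower}

Together with Theorems~\ref{thm:toseries} and \ref{thm:upper}, the following result proves the Main Theorem.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for all sufficiently large $n$, there is an $n$-bounding sequence of at least $\frac12 n\log_2 n - Cn$ nonzero sign vectors of length $n$.
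\end{theorem}

Here is the idea. Let $v_i$ be random, with a proportion $2q_i$ of nonzero coordinates, where $\ln q_i$ increases across an interval of length about $\ln n$ in steps of about $\frac{\ln 4}{n}$. Random set systems with geometrically varying densities have been used in a similar way for radio broadcasting \cite{ABLP} and unique coverage \cite{DFHS}. The vector $v_i$ matches a given $g_i$ with probability about $\psi(q_i|g_i|)$, where
$$\psi(u) = 2(e^{-u}-e^{-2u}), \qquad \int_0^\infty \psi(u)\,\frac{du}{u} = \ln 4.$$
This probability is small unless $q_i|g_i|$ has order $1$. To collect many matches, $g_i$ would need to shrink as $i$ increases, but in a chain it can only grow. So a fixed chain expects at most about $n$ matches. There are too many chains for a union bound, and we replace each one by a coarse description. The steps are also made slightly longer, mostly near the two ends of the interval, to leave room for random fluctuations.

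\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B$ be a sufficiently large constant, and let $n$ be sufficiently large in terms of $B$. In this proof the constants implicit in $O(\cdot)$ depend on neither $B$ nor $n$. Define
$$\theta(q) = \max\Big\{q,\frac{1}{nq}\Big\}^{1/8},$$
and define an increasing sequence by
$$q_1 = \frac Bn, \qquad \Delta_i = \frac{\ln 4}{n}\big(1+\theta(q_i)\big), \qquad q_{i+1} = q_ie^{\Delta_i}.$$
Let $k$ be the last index with $q_k \leq 1/B$. For $i \leq k$ we have $\frac1n \leq \Delta_i \leq \frac3n$, and so $q_{i+1} \leq 2q_i$. It follows that
\begin{equation}\label{eq:theta}
n^{-1/16} \,\leq\, \theta(q_i) \,\leq\, (2/B)^{1/8} \qquad \text{for } i \leq k+1.
\end{equation}
Sums over $i$ will always be restricted to $i \leq k$. Since $q_{i+1} \geq q_ie^{1/n}$, comparison with a geometric series shows that for $0 < \alpha \leq 1$ and $z > 0$,
\begin{equation}\label{eq:geometric}
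\sum_{q_i \leq z}q_i^{\alpha} \,\leq\, \frac{2n}{\alpha}z^{\alpha} \qquad \text{and} \qquad \sum_{q_i \geq z}q_i^{-\alpha} \,\leq\, \frac{2n}{\alpha}z^{-\alpha}.
\end{equation}
Taking $\alpha = \frac18$ gives $\sum_i\theta(q_i) \leq 32n$. Also $\sum_i\Delta_i = \ln(q_{k+1}/q_1)$ lies between $\ln(n/B^2)$ and $\ln n$. Hence
\begin{equation}\label{eq:k}
\textstyle \frac12 n\log_2 n - (32+\log_2B)\,n \,\leq\, k \,\leq\, n\ln n.
\end{equation}

Choose sign vectors $v_1,\dots,v_k$ of length $n$ at random. All their coordinates are independent, and each coordinate of $v_i$ is $1$ with probability $q_i$, is $-1$ with probability $q_i$, and is $0$ otherwise.

We now define the coarse descriptions. To each $r \in \{1,\dots,k+1\}$ associate the parameters
$$p = q_r, \qquad \eta = \theta(p), \qquad d = \lceil \eta^2/p \rceil, \qquad L = \lceil \eta^{-4} \rceil.$$
By \eqref{eq:theta}, the choice of $B$ makes $\eta$ as small as we wish, uniformly in $r$. By the definition of $\theta$, we have $p \leq \eta^8$ and $1/p \leq \eta^8n$. Therefore
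\begin{equation}\label{eq:parameters}
\textstyle \eta^2 \,\leq\, pd \,\leq\, 2\eta^2 \,\leq\, \frac12 \qquad \text{and} \qquad \eta^{-2}/p \,\leq\, Ld \,\leq\, 4\eta^6n \,\leq\, n.
\end{equation}
An \emph{$r$-sketch} consists of
\begin{itemize}
\item[$\circ$] sign vectors $\g_0 \ext \g_1 \ext \dots \ext \g_L$ of length $n$, with $|\g_\ell| = \ell d$, and
\item[$\circ$] integers $0 \leq \ell_1 \leq \dots \leq \ell_k \leq L$, such that $\ell_id \leq \frac2p$ for $i < r$ and $\ell_id \geq \frac{1}{2p}$ for $i \geq r$.
\end{itemize}
The sketch \emph{counts} an index $i \leq k$ if $v_i$ does not clash with $\g_{\ell_i}$ and, in case $\ell_i < L$, does not miss $\g_{\ell_i+1}$.

\begin{claim}
For every chain $g_1 \ext \dots \ext g_k$, there are $r$ and an $r$-sketch that counts every $i$ for which $v_i$ matches $g_i$.
\end{claim}
\begin{proof}[Proof of claim]
Let $r$ be the least index with $q_r|g_r| \geq 1$, or $r = k+1$ if there is none. Then $|g_i| \leq |g_{r-1}| < 1/q_{r-1} \leq 2/p$ for $i < r$, and $|g_i| \geq 1/p$ for $i \geq r$.

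Extend $\{g_1,\dots,g_k\}$ to a maximal chain. This has one member of each size $0,\dots,n$, and we let $\g_\ell$ be its member of size $\ell d$. Put $\ell_i = \min\{L,\lfloor |g_i|/d \rfloor\}$. For $i < r$ we have $\ell_id \leq |g_i| \leq \frac2p$. For $i \geq r$ we have $\ell_id \geq \min\{Ld,\frac1p-d\} \geq \frac{1}{2p}$ by \eqref{eq:parameters}. So this is an $r$-sketch. Finally, $\g_{\ell_i} \ext g_i$, and $g_i \ext \g_{\ell_i+1}$ if $\ell_i < L$. Thus $i$ is counted whenever $v_i$ matches $g_i$.
\end{proof}

\begin{claim}
For each $r$, the number of $r$-sketches is at most $\exp(O(\eta^5n))$.
\end{claim}
\begin{proof}[Proof of claim]
Let $K = Ld$. The vectors $\g_\ell$ are determined by the $K$ nonzero coordinates of $\g_L$, the sign of each of them, and the first $\ell$ at which each becomes nonzero. This allows at most $\binom nK(2L)^K \leq (2eLn/K)^K$ choices. For fixed $L$, the last expression increases with $K$ on $(0,n]$. Since $K \leq 4\eta^6n$ and $L \leq 2\eta^{-4}$, it is at most
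$$(e\eta^{-10})^{4\eta^6n} = \exp(O(\eta^5n)).$$
The nondecreasing sequence $\ell_1,\dots,\ell_k$ is determined by the number of its terms below each of $1,\dots,L$. By \eqref{eq:theta} and \eqref{eq:k}, this allows at most $(k+1)^L = \exp(O(n^{1/4}\ln n))$ choices. As $\eta^5n \geq n^{11/16}$, the claim follows.
\end{proof}

\begin{claim}
The expected number of indices counted by a fixed $r$-sketch is at most $(1-\frac{\eta}{10})n$.
\end{claim}
\begin{proof}[Proof of claim]
Put
$$s_i = \ell_id, \qquad u_i = q_is_i, \qquad y_i = q_i/p, \qquad w_i = \min\{y_i,1/y_i\}.$$
If $i < r$, then $y_i < 1$ and $u_i \leq 2y_i$. If $i \geq r$, then $y_i \geq 1$ and $u_i \geq y_i/2$. Using $\psi(u) \leq \min\{2u,2/u\}$ and $e^{-u} \leq 2/u^2$, we get in both cases
\begin{equation}\label{eq:weights}
\psi(u_i) \leq 4w_i \qquad \text{and} \qquad y_ie^{-u_i} \leq 8w_i.
\end{equation}
Moreover, \eqref{eq:geometric} with $\alpha = 1$ gives
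\begin{equation}\label{eq:tails}
\sum_{w_i \leq \e}w_i \,\leq\, 4\e n \qquad \text{for } 0 < \e \leq 1.
\end{equation}

There are three ways for $i$ to be counted. The first is that $v_i$ matches $\g_{\ell_i}$. This has probability $2\big((1-q_i)^{s_i}-(1-2q_i)^{s_i}\big)$. We have $(1-q_i)^{s_i} \leq e^{-u_i}$. Since $0 \leq e^{-2q_i}-(1-2q_i) \leq 2q_i^2$, we also have
$$e^{-2u_i}-(1-2q_i)^{s_i} \,\leq\, 2q_i^2s_i\,e^{-2q_i(s_i-1)} \,\leq\, 4q_ie^{-u_i} \,\leq\, 32\,pw_i.$$
So the probability is at most $\psi(u_i)+64\eta^2w_i$.

The second way is that $\ell_i < L$, and $v_i$ misses $\g_{\ell_i}$ but not $\g_{\ell_i+1}$. By \eqref{eq:parameters} and \eqref{eq:weights}, this has probability at most
$$(1-2q_i)^{s_i}\cdot 2q_id \,\leq\, 2pd\,y_ie^{-u_i} \,\leq\, 32\eta^2w_i.$$

The third way is that $\ell_i = L$ and $v_i$ misses $\g_L$. In this case $s_i \geq \eta^{-2}/p > 2/p$, so $i \geq r$ and $u_i \geq \eta^{-2}y_i$. The probability is at most $e^{-2u_i} \leq 1/u_i \leq \eta^2w_i$.

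By \eqref{eq:tails}, the expected number of counted indices is therefore at most
$$\Psi + O(\eta^2n), \qquad \text{where } \Psi = \textstyle\sum_i\psi(u_i).$$

To estimate $\Psi$, let $F(t) = \psi(e^t)$. Then $\int_\R F = \ln 4$. Also $F$ rises from $0$ to $\frac12$ and then falls to $0$, so $\int_\R|F'| = 1$. For each $i$ with $s_i > 0$, let $J_i = [\ln u_i,\ \ln u_i+\Delta_i)$. Because the $s_i$ are nondecreasing, $\ln u_{i+1} \geq \ln u_i+\Delta_i$, and so the intervals $J_i$ are pairwise disjoint. For each of them,
$$\Delta_i\psi(u_i) \,=\, \Delta_iF(\ln u_i) \,\leq\, \int_{J_i}F \,+\, \frac3n\int_{J_i}|F'|.$$
If $s_i = 0$ then $\psi(u_i) = 0$. Summing over $i$ and multiplying by $\frac{n}{\ln 4}$, we obtain
\begin{equation}\label{eq:main}
\Psi + \sum_i\theta(q_i)\psi(u_i) \,\leq\, n+3.
\end{equation}

We deduce that $\Psi \leq n+3-\frac{\eta n}{8}$. This is clear if $\Psi \leq \frac n2$, so suppose $\Psi > \frac n2$. By \eqref{eq:weights} and \eqref{eq:tails}, the indices with $w_i \leq \frac{1}{64}$ contribute at most $\frac n4$ to $\Psi$. The other indices thus contribute at least $\frac n4$, and each of them has $\theta(q_i) \geq 64^{-1/8}\eta \geq \frac\eta2$. So the sum in \eqref{eq:main} is at least $\frac{\eta n}{8}$, as required.

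The expected number of counted indices is now at most $n+3-\frac{\eta n}{8}+O(\eta^2n)$. By \eqref{eq:theta}, this is at most $(1-\frac{\eta}{10})n$ when $B$ and $n$ are large.
\end{proof}

We use Chernoff's inequality in the following form \cite[Theorems 2.1 and 2.8]{JLR}: a sum of independent $\{0,1\}$-valued random variables with mean $\mu \leq n$ is at least $n$ with probability at most $\exp(-(n-\mu)^2/(2n))$. Whether a fixed $r$-sketch counts $i$ depends only on $v_i$. By the third claim, the sketch counts $n$ or more indices with probability at most $\exp(-\eta^2n/200)$. By the second claim and \eqref{eq:theta}, the probability that this happens for some $r$-sketch is at most
$$\exp\big(O(\eta^5n)-\eta^2n/200\big) \,\leq\, \exp(-\eta^2n/400) \,\leq\, \exp(-n^{7/8}/400).$$
There are at most $n\ln n+1$ values of $r$. By the first claim, $v_1,\dots,v_k$ is therefore $n$-bounding with probability tending to $1$.

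Finally, by \eqref{eq:geometric}, the expected number of indices with $v_i = 0$ is
$$\sum_i(1-2q_i)^n \,\leq\, \sum_i\frac{1}{2nq_i} \,\leq\, \frac nB.$$
With probability at least $1-\frac1B$, there are at most $n$ such indices. Fix an $n$-bounding outcome with at most $n$ zero vectors, and delete those vectors. By \eqref{eq:k}, this proves the theorem with $C = 33+\log_2B$.
\end{proof}

\section{The uncountable version}\label{sec:uncountable}

We refer to \cite{Blass} for cardinal characteristics of the continuum, and to \cite{Jech} for trees and forcing. Recall that the tower number $\mathfrak t$ is regular, that $\aleph_1 \leq \mathfrak t \leq \mathfrak b$, and that $\mathsf{MA}$ implies $\mathfrak t = \continuum$.

Call $T \sub 2^{<\mathfrak t}$ a \emph{splitting tree} if it is closed under initial segments, and $s\cat 0, s\cat 1 \in T$ for all $s \in T$. A set $E \sub T$ is \emph{nowhere dense} in $T$ if every $s \in T$ has an extension $t \in T$ such that no member of $E$ extends or equals $t$. In the next lemma, signs record the direction in which a branch leaves a node, as they do in the finite trees of \cite[Section 4]{BL}.

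\begin{lemma}\label{lem:tree}
There are conditionally convergent series $\bar a^s$, for $s \in 2^{<\mathfrak t}$, such that for every splitting tree $T$ and every $A \sub \N$, the set
$$E_A = \set{s \in T}{A \text{ sends } \bar a^s \text{ to infinity}}$$
is nowhere dense in $T$. For the same series and the same trees, this remains true of all sets $A$ in any forcing extension.
\end{lemma}
\begin{proof}
By recursion on the length $|s|$ of $s$, choose infinite sets $X_s \sub \N$ such that $X_{s\cat 0}$ and $X_{s\cat 1}$ partition $X_s$, and $X_t \setminus X_s$ is finite whenever $s \sub t$. The definition of $\mathfrak t$ lets us continue at limit levels. Let $\s_s$ be $1$ on $X_{s\cat 0}$, $-1$ on $X_{s\cat 1}$, and $0$ elsewhere.

Next choose functions $h_\alpha$, for $\alpha < \mathfrak t$, that tend to infinity, satisfy $h_\alpha(m) \leq m$, and have $h_\alpha(m) < h_\xi(m)$ for almost all $m$ whenever $\xi < \alpha$. To obtain $h_\alpha$, choose for each $\xi < \alpha$ a function $f_\xi$ such that $h_\xi(m) > \ell$ for all $m \geq f_\xi(\ell)$. As $\alpha < \mathfrak b$, some strictly increasing $f \colon \N \to \N$ eventually dominates every $f_\xi$. Then $h_\alpha(m) = |\set{\ell \in \N}{f(\ell) \leq m}|$ is as required.

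Let $\bar a^s = \bar a(\s_s,h_{|s|})$. The rest of the proof uses only the properties just listed, and these persist in forcing extensions.

Suppose $s\cat 0 \sub s'$ and $s'\cat 1 \sub s''$. The profiles of $s$ and $s'$ are heavier than the profile of $s''$. For almost all $m$ with $\s_{s''}(m) \neq 0$, we have $\s_s(m) = 1$ and $\s_{s'}(m) = -1$, and these cannot both lie in $\{0,\s_{s''}(m)\}$. By Lemma~\ref{lem:heavy}, the three subseries $\sum(\bar a^s,A)$, $\sum(\bar a^{s'},A)$, and $\sum(\bar a^{s''},A)$ cannot all sum to $\infty$, and cannot all sum to $-\infty$.

If $\set{s \in T}{\sum(\bar a^s,A) = \infty}$ were not nowhere dense, it would be dense above some node, and we could successively choose such $s$, $s'$, and $s''$ in it. So it is nowhere dense, and the same holds with $-\infty$ in place of $\infty$. A union of two nowhere dense sets is nowhere dense.
\end{proof}

\begin{theorem}\label{thm:suslin}
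If there is a Suslin tree, then there are $\aleph_1$ conditionally convergent series such that each $A \sub \N$ sends only countably many of them to infinity.
\end{theorem}
\begin{proof}
By the standard normalization, we may assume that the Suslin tree is a splitting tree $T \sub 2^{<\w_1}$. Consider the series $\bar a^s$ for $s \in T$. Given $A$, Lemma~\ref{lem:tree} yields a maximal antichain of $T$ consisting of nodes with no extension in $E_A$. This antichain is countable, so it lies below some level $\alpha < \w_1$. Every node of length at least $\alpha$ extends one of its members. Hence $E_A$ lies below level $\alpha$ and is countable.
\end{proof}

\begin{theorem}\label{thm:MA}
Assume $\mathsf{MA}_{\aleph_1}$. If $\bar a^\alpha$, for $\alpha < \w_1$, are conditionally convergent series, then some $A \sub \N$ sends uncountably many of them to infinity.
\end{theorem}
\begin{proof}
Call $S \sub \w_1$ \emph{good} if for every finite $F \sub S$ there is a set $X \sub \N$ such that, for each $\alpha \in F$, the positive terms of $\sum(\bar a^\alpha,X)$ have infinite sum and its negative terms have finite sum.

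It suffices to find an uncountable good set $S$. Indeed, for $\alpha \in S$ let $\mathcal E_\alpha$ be the collection of finite $E \sub \N$ on which the positive terms of $\bar a^\alpha$ add up to at least $2$ and the negative terms add up to at least $-1$. Any finitely many $\mathcal E_\alpha$ have common members with arbitrarily large minimum. Since $\mathsf{MA}_{\aleph_1}$ implies $\mathfrak p > \aleph_1$, some infinite collection of finite sets is almost contained in every $\mathcal E_\alpha$ and in every $\set{E}{\min E > j}$. Choose $E_1,E_2,\dots$ from this collection with $\max E_m < \min E_{m+1}$, and let $A = \bigcup_mE_m$. Then $\sum(\bar a^\alpha,A) = \infty$ for all $\alpha \in S$.

Let $Z_\alpha$ be the set of ultrafilters $u$ on $\N$ such that $\sum_{j \in X}|a^\alpha_j| = \infty$ for every $X \in u$. This is a closed subset of the compact space $\beta\N$. Let $P_\alpha = \{j \colon a^\alpha_j > 0\}$.

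\vspace{2mm}
\noindent\emph{Case 1:} Some ultrafilter $u$ belongs to uncountably many $Z_\alpha$.
\vspace{1mm}

For each such $\alpha$, either $P_\alpha$ or $\{j \colon a^\alpha_j < 0\}$ is in $u$. After negating all the series if necessary, the set $S$ of all $\alpha$ with $u \in Z_\alpha$ and $P_\alpha \in u$ is uncountable. The sets $X = \bigcap_{\alpha \in F}P_\alpha$ show that $S$ is good.

\vspace{2mm}
\noindent\emph{Case 2:} Every ultrafilter belongs to only countably many $Z_\alpha$.
\vspace{1mm}

The sets on which $\bar a^\alpha$ converges absolutely form an ideal, and $P_\alpha$ is not in it. So we can choose $u_\alpha \in Z_\alpha$ with $P_\alpha \in u_\alpha$. Call $S \sub \w_1$ \emph{free} if $u_\alpha \notin Z_\beta$ for all distinct $\alpha,\beta \in S$. If $F$ is finite and free, then for each $\alpha \in F$ there is $X_\alpha \in u_\alpha$, with $X_\alpha \sub P_\alpha$, on which every $\bar a^\beta$ with $\beta \in F \setminus \{\alpha\}$ converges absolutely. Taking $X = \bigcup_{\alpha \in F}X_\alpha$ shows that free sets are good.

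\begin{claim}
The finite free sets, ordered by reverse inclusion, form a ccc poset.
\end{claim}
\begin{proof}[Proof of claim]
We use the ultrafilter argument familiar from the specialization of Aronszajn trees (see \cite[Chapter 16]{Jech}). Suppose $F_\xi$, for $\xi < \w_1$, are pairwise incompatible. Freeness is a condition on pairs. So after passing to a $\Delta$-system and removing its root, we may assume that the $F_\xi$ are pairwise disjoint and of the same size, say $F_\xi = \set{\alpha(\xi,i)}{i < r}$. By the case assumption we may thin the family out so that $u_{\alpha(\xi,i)} \notin Z_{\alpha(\zeta,j)}$ whenever $\xi < \zeta$ and $i,j < r$. Incompatibility now means that for all $\xi < \zeta$ there are $i,j < r$ with $u_{\alpha(\zeta,i)} \in Z_{\alpha(\xi,j)}$.

Let $\mathcal U$ be a uniform ultrafilter on $\w_1$, and let $u^i \in \beta\N$ be the limit along $\mathcal U$ of the points $u_{\alpha(\zeta,i)}$. For each $\xi$, one pair $i,j$ works for $\mathcal U$-many $\zeta$. For this pair $u^i \in Z_{\alpha(\xi,j)}$, because $Z_{\alpha(\xi,j)}$ is closed. Hence one of the finitely many $u^i$ belongs to uncountably many $Z_\alpha$, a contradiction.
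\end{proof}

Under $\mathsf{MA}_{\aleph_1}$, every uncountable subset of a ccc poset has an uncountable subset of pairwise compatible conditions. Applied to the singletons, this gives an uncountable free set.
\end{proof}

Both $\mathsf{MA}_{\aleph_1}$ and the existence of a Suslin tree are consistent with $\mathsf{ZFC}$. So Theorems~\ref{thm:suslin} and \ref{thm:MA} give the independence result stated in the introduction.

\section{The subseries number $\ser_i$}\label{sec:cardinal}

To make a cardinal like $\ser_i$ small, one normally forces repeatedly to add a few sets that take care of all the series in the current model. Lemma~\ref{lem:tree} obstructs this, because it applies to the new sets too. The following proof combines it with the usual argument for Easton's lemma.

\begin{theorem}\label{thm:ccc}
Let $\kappa = \mathfrak t$. Then $\ser_i \geq \kappa$ in every ccc forcing extension. In fact, fewer than $\kappa$ sets in the extension do not suffice even for the series in the ground model.
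\end{theorem}
\begin{proof}
Let $\mathbb P$ be a ccc poset. We work in the ground model, with $T = 2^{<\kappa}$ and the series given by Lemma~\ref{lem:tree}. As $\kappa$ is regular, the union of a chain of fewer than $\kappa$ members of $T$ is in $T$.

\begin{claim}
Let $\dot A$ be a name for a subset of $\N$. Every $s \in T$ has an extension $t \in T$ such that $\mathbb P$ forces that no extension of $t$ is in $E_{\dot A}$.
\end{claim}
\begin{proof}[Proof of claim]
We choose pairwise incompatible conditions $p_\beta$, and an increasing chain of nodes $t_\beta \supseteq s$, such that $p_\beta$ forces that no extension of $t_\beta$ is in $E_{\dot A}$. Suppose $\beta < \w_1$ and the antichain $\set{p_\xi}{\xi < \beta}$ is not maximal. Take a condition $p$ incompatible with all its members. It is forced that $E_{\dot A}$ is nowhere dense in the ground model tree $T$. Hence there are $p_\beta \leq p$ and $t_\beta \in T$, with $t_\beta \supseteq s \cup \bigcup_{\xi < \beta}t_\xi$, that are as required. By the ccc, the antichain becomes maximal at some countable stage. The union $t$ of the nodes chosen before that stage satisfies the claim.
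\end{proof}

Now let $\lambda < \kappa$, and let $\dot A_\xi$, for $\xi < \lambda$, be names for subsets of $\N$. Apply the claim to these names one after another, taking unions at limit stages and at the end. This gives a node $t \in T$ such that $\mathbb P$ forces $t \notin E_{\dot A_\xi}$ for every $\xi < \lambda$. In other words, none of these sets sends $\bar a^t$ to infinity.
\end{proof}

Rearrangements behave differently, because any finite collection of series can be rearranged to infinity simultaneously. This consequence of the L\'evy--Steinitz theorem is exploited in \cite{BBBHHL}, and a quantitative form of it gives a bound in $\mathsf{ZFC}$. We need two known results.
\begin{itemize}
\item[$\circ$] Finitely many vectors of norm at most $\e$ and with sum $0$, in a real normed space of dimension at most $m$, can be ordered so that all their partial sums have norm at most $m\e$. (Grinberg and Sevast'yanov \cite{GS})
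\item[$\circ$] Let $Q$ be a countably infinite set. There is a family of $\cofN$ \emph{slaloms}, that is, functions $S$ on $\N$ with $S(m) \sub Q$ and $|S(m)| \leq m$, such that every $f \colon \N \to Q$ satisfies $f(m) \in S(m)$ for some $S$ in the family and almost all $m$. (Bartoszy\'nski; see \cite[Section 5]{Blass})
\end{itemize}

\begin{lemma}\label{lem:rri}
$\rr_i \leq \max\{\cofN,\mathfrak r\}$.
\end{lemma}
\begin{proof}
For a finite set $J$, call $b \in \R^J$ \emph{$m$-spread} if $\max_j|b_j| \leq \frac1m$ and $\sum_j|b_j| \geq 9m^2$.

\begin{claim}
Let $S \sub \R^J$ consist of at most $m$ vectors, each $m$-spread. There is a list of distinct members of $J$ such that, for each $b \in S$, the sum $\Sigma_b$ of $b$ along the list has $|\Sigma_b| \geq 1$, and every partial sum is within $2$ of the interval between $0$ and $\Sigma_b$.
\end{claim}
\begin{proof}[Proof of claim]
For each $b \in S$ choose $t^b \in \{0,1\}^J$ with $|t^b \cdot b| \geq \frac92m^2$. Let $t = \frac1m\sum_{b \in S}\xi_bt^b$, where the $\xi_b$ are independent and uniform in $[0,1]$. As a function of $\xi_b$, the number $t \cdot b$ is affine with slope of absolute value at least $\frac92m$. So $|t \cdot b| < 2$ with probability at most $\frac{8}{9m}$, and we can fix $t \in [0,1]^J$ with $|t \cdot b| \geq 2$ for all $b \in S$.

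Let $t'$ be a vertex of the polytope $\set{z \in [0,1]^J}{z \cdot b = t \cdot b \text{ for all } b \in S}$. At most $m$ coordinates of $t'$ lie strictly between $0$ and $1$. Hence $F = \{j \colon t'_j = 1\}$ satisfies $|\sum_{j \in F}b_j| \geq 1$ for all $b \in S$. Subtract from the vectors $(b_j)_{b \in S}$, for $j \in F$, their average. The resulting vectors have sum $0$ and supremum norm at most $\frac2m$, and the ordering provided by \cite{GS} is the desired list.
\end{proof}

Consider a triple consisting of a partition of $\N$ into consecutive finite intervals $J_m$, a slalom $S$ with values in the finite rational sequences, and an infinite $Y \sub \N$. For each $m$, apply the claim to the members of $S(m)$ that are $m$-spread vectors in $\R^{J_m}$, and call the result the $m$th list. Write down the lists with $m \in Y$ in order. After each one, insert the least unused number, if there is one, that lies in none of these lists. This associates a permutation of $\N$ to the triple.

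Let $\bar a$ be conditionally convergent. Adding an absolutely convergent series, we may assume that its terms are rational. Choose $f(\ell) > \ell$ so that $\sum_{\ell \leq j < f(\ell)}|a_j| \geq 9\ell^2$, and $|a_j| \leq \frac{1}{\ell+1}$ for $j \geq f(\ell)$. Suppose $g$ eventually dominates $f$, and $g(\ell) > \ell$ for all $\ell$. Put $j_1 = 1$, $j_{m+1} = g(j_m)$, and $J_m = [j_m,j_{m+1})$. Then the restriction of $\bar a$ to $J_m$ is $m$-spread for almost all $m$. Take a slalom $S$ such that this restriction is in $S(m)$ for almost all $m$. Finally, take $Y$ from a reaping family so that the sum of $\bar a$ along the $m$th list has the same sign for almost all $m \in Y$. The inserted terms tend to $0$, so by the claim the associated permutation rearranges $\bar a$ to $\infty$ or to $-\infty$.

We needed only $\mathfrak d \cdot \cofN \cdot \mathfrak r$ triples, and $\mathfrak d \leq \cofN$.
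\end{proof}

\begin{theorem}\label{thm:model}
Let $\kappa > \aleph_1$ be a regular cardinal with $\kappa^{<\kappa} = \kappa$. There is a ccc forcing extension in which
$$\cofN = \mathfrak a = \mathfrak u = \mathfrak i = \rr_i = \rr_f = \aleph_1 \qquad \text{and} \qquad \ser_i = \continuum = \kappa.$$
\end{theorem}
\begin{proof}
First force $\mathsf{MA}$ and $\continuum = \kappa$ by a ccc poset, so that $\mathfrak t = \kappa$. Over that model, perform a finite support iteration of length $\w_1$ in which each of the following known ccc posets is used cofinally often.
\begin{itemize}
\item[$\circ$] Amoeba forcing. This adds a null set containing all Borel null sets coded in the current model \cite{BJ}.
\item[$\circ$] Mathias forcing relative to a nonprincipal ultrafilter that contains the generic sets added at earlier steps of this kind. The new set is almost contained in every member of the ultrafilter.
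\item[$\circ$] Mathias forcing relative to the filter generated by the cofinite sets and the complements of the members of the infinite almost disjoint family built so far. We add the generic set to that family. It has infinite intersection with every infinite set in the current model that is almost disjoint from the earlier members.
\item[$\circ$] Mathias forcing relative to a diagonalization filter for the independent family built so far (Brendle; see \cite{FS}). We add the generic set to that family. The enlarged family is independent, and cannot be extended to a larger independent family by any set in the current model.
\item[$\circ$] The poset from \cite{BBBHHL} that adds a permutation under which every conditionally convergent series in the current model converges to a different sum.
\end{itemize}
Each poset is used only to add one real. It may therefore be replaced by the complete Boolean algebra generated by that real, which by the ccc has size at most $\continuum$. Since $\kappa^{\aleph_0} = \kappa$, the final model satisfies $\continuum = \kappa$.

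Every real in the final model appears at a countable stage. So the five kinds of steps produce, respectively, a base for the null ideal, a base for a nonprincipal ultrafilter, a maximal almost disjoint family, a maximal independent family, and a witness for $\rr_f$, each of size $\aleph_1$. As $\mathfrak r \leq \mathfrak u$, Lemma~\ref{lem:rri} gives $\rr_i = \aleph_1$. The iteration is ccc over a model of $\mathfrak t = \kappa$, so $\ser_i = \kappa$ by Theorem~\ref{thm:ccc}.
\end{proof}

In this model the ten characteristics in Cicho\'n's diagram are all $\aleph_1$, and so are $\mathfrak p$, $\mathfrak h$, $\mathfrak s$, $\mathfrak g$, $\mathfrak e$, $\mathfrak r$, $\mathfrak a$, $\mathfrak u$, $\mathfrak i$, and the rearrangement numbers. Thus $\mathsf{ZFC}$ does not bound $\ser_i$ even by the maximum of all these cardinals.

\end{document}
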